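\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Vmin}{V_{\min}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Subspace stabilizers in exceptional groups and Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2016, Craven showed that a semisimple element of $G_2$, $F_4$, $E_6$ or $E_7$ of order above $4$, $18$, $27$ or $75$ respectively has, under mild conditions, the same invariant subspaces on the minimal module as some positive-dimensional subgroup. Except for $G_2$, his proof is a large computer enumeration. We prove the whole theorem by hand, by estimating Gram determinants in the weight lattice. One of the congruence conditions for $E_6$ turns out to be unnecessary.
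\end{abstract}

\section{Introduction}

A standard way to show that a subgroup of an exceptional group of Lie type is not a new maximal subgroup is to place it inside a positive-dimensional subgroup with the same invariant subspaces on some module. A single semisimple element of large order is enough for this, and one wants to know how large is large.

For the adjoint module, Liebeck and Seitz \cite{LS} expressed the answer as a constant $t(G)$ attached to the root lattice, whose values were found by Lawther \cite{Law}. Craven \cite{Cr} obtained far smaller bounds for the minimal module, and such bounds play a part in his study of maximal $\mathrm{PSL}_2$ subgroups \cite{CrMem}. Our aim is a short proof of his theorem. Throughout, $G$ is simply connected, over an algebraically closed field of characteristic $p\geq0$.

\begin{thm}\label{thm:main}
Let $G$ be $G_2$, $F_4$, $E_6$ or $E_7$, with minimal module $\Vmin$ of dimension $7-\delta_{p,2}$, $26-\delta_{p,3}$, $27$ or $56$. Let $x\in G$ be semisimple of order $n$, and assume one of the following:
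\begin{enumerate}
\item $G=G_2$ and $n\geq5$;
\item $G=F_4$ and $n\geq19$;
\item $G=E_6$, $x$ is real and $n\geq19$;
\item $G=E_6$, $\langle x\rangle\cap Z(G)=1$ and $n\geq28$;
\item $G=E_6$, $n$ is odd and $n\geq77$;
\item $G=E_7$, $n$ is odd and $n\geq77$.
\end{enumerate}
Then some positive-dimensional subgroup of $G$ stabilizes exactly the subspaces of $\Vmin$ that $x$ does.
\end{thm}

This is the main theorem of \cite{Cr}, except that part (iv) there also assumes $6\nmid n$.

The proof in \cite{Cr} lists the possible eigenspace decompositions by computer: about ten thousand for $F_4$, sixty thousand for $E_6$ and over a hundred thousand for $E_7$, with further searches through conjugacy classes for $F_4$. We know of no earlier proof that avoids such a computation.

Here we regard $n$ as the index of a lattice spanned by short vectors. Hadamard's inequality then gives bounds of the right size, for example $36$ in place of $27$. The gap is closed by showing that the vectors cannot be close to pairwise orthogonal. Nearly all of the work is in one statement about the $E_6$ lattice, Lemma \ref{lem:key}, which serves for (iv), (v) and (vi).

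Several ingredients are not ours. The passage to lattices in Lemma \ref{lem:rigid} is that of \cite{LS}, and is equivalent to the use of block systems in \cite{Cr}. The deduction of (iii) from the $F_4$ case follows \cite{Cr}. Our notation for the weights of $E_6$ is Schl\"afli's for the $27$ lines on a cubic surface. Standard facts on root systems are in \cite{Bou}.

Section \ref{sec:theory} contains the reduction to lattices and the determinant estimate, and Section \ref{sec:practice} applies them to each group in turn.

\section{Theory}\label{sec:theory}

Let $T$ be a maximal torus containing $x$, with character lattice $\Lambda$, root lattice $Q\leq\Lambda$ and Weyl group $W$. Put
\[ K=\{\lambda\in\Lambda:\lambda(x)=1\}.\]
Evaluation at $x$ shows that $\Lambda/K$ is cyclic of order $n$. Given a $G$-module $M$, a \emph{coincidence} is a non-zero difference of two weights of $M$ that lies in $K$. Call $x$ \emph{rigid} on $M$ if the coincidences span a subgroup of finite index in $\Lambda$.

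\begin{lem}\label{lem:rigid}
If $x$ is not rigid on $M$, then some positive-dimensional subgroup $X\leq T$ has the same invariant subspaces on $M$ as $x$.
\end{lem}
\begin{proof}
Let $X$ be the common kernel in $T$ of the coincidences. It has positive dimension, contains $x$, and acts by scalars on each eigenspace of $x$. An $x$-invariant subspace is the sum of its intersections with these eigenspaces, so it is $X$-invariant.
\end{proof}

So we must bound the orders of rigid elements. Fix a $W$-invariant inner product in which short roots have norm $2$, where the \emph{norm} of $u$ means $(u,u)$. Write $D(u_1,\dots,u_j)$ for the determinant of the matrix of inner products of the $u_i$. Adjoining a vector $u$ to the list multiplies $D$ by
\[ (u,u)-(\text{norm of the projection of $u$ onto the span of the list}).\]
In particular $D$ is at most the product of the norms, which is Hadamard's inequality. A basis of a sublattice of index $m$ in a lattice of determinant $\delta$ has $D=m^2\delta$.

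\begin{lem}\label{lem:proj}
Let $v_1,\dots,v_j$ be independent vectors of norm $4$ with mutual inner products in $\{0,\pm1\}$, at least $d$ of the pairs being orthogonal. If every $(u,v_i)$ is a non-zero integer, then adjoining $u$ to any list containing the $v_i$ multiplies $D$ by at most
\[ (u,u)-\frac{j^2}{j(j+3)-2d}.\]
\end{lem}
\begin{proof}
Change signs so that $(u,v_i)\geq1$, and let $\sigma=\sum v_i$. Then $(u,\sigma)\geq j$ and $(\sigma,\sigma)\leq j(j+3)-2d$. The projection of $u$ onto $\sigma$ has norm $(u,\sigma)^2/(\sigma,\sigma)$.
\end{proof}

For $u$ of norm $4$ and $d=0$, the factor is $15/4$ when $j=1$ and $7/2$ when $j=3$.

\section{Practice}\label{sec:practice}

\subsection{$G_2$}

The non-zero weights of $\Vmin$ are short roots, so a coincidence either has norm at most $6$ or is twice a short root. Suppose that $x$ is rigid. Take a maximal independent set of coincidences, halve those that are twice a short root, and let $m$ be the index in $\Lambda$ of the span of the resulting vectors. If nothing was halved then $n\leq m$. Otherwise the image of this span in the cyclic group $\Lambda/K$ has order at most $2$, and so $n\leq2m$.

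Here $\Lambda$ is the $A_2$ root lattice, of determinant $3$. In the first case $3m^2\leq6^2$, so $n\leq3$. In the second $3m^2\leq2\cdot6$, so $n\leq4$. This gives the following, and with it Theorem \ref{thm:main}(i).

\begin{prop}
An element of $G_2$ that is rigid on $\Vmin$ has order at most $4$.
\end{prop}

\subsection{$F_4$}

Choose four vectors and define $m$ as for $G_2$. Now $\Lambda$ is the $D_4$ root lattice, of determinant $4$. If nothing was halved then $4m^2\leq6^4$, and $n\leq18$.

Otherwise one of the vectors is a short root $\alpha$. If $n\geq19$ then $m\geq10$, while $D=4m^2\leq2\cdot6^3=432$. Hence $D=400$. The other three vectors have norm $6$, or else $D\leq2\cdot4\cdot6^2$. They are orthogonal to $\alpha$, or else $D\leq11\cdot6^2=396$. But $\alpha^\perp\cap\Lambda$ is spanned by three orthogonal short roots, so all inner products in it are even. Therefore either $D=432$ or $D\leq2\cdot6\cdot(36-4)=384$, a contradiction. We have proved the next statement, which includes Theorem \ref{thm:main}(ii).

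\begin{prop}\label{prop:f4}
If $M$ is an $F_4$-module whose non-zero weights are short roots, then an element that is rigid on $M$ has order at most $18$.
\end{prop}

\subsection{$E_6$}

Here $Q$ is even of determinant $3$, and $\Lambda$ is its dual, of determinant $1/3$. Take vectors $e_1,\dots,e_6$ with sum zero and $(e_i,e_j)=\delta_{ij}-1/6$, and a vector $h$ of norm $1/2$ orthogonal to them. We may take $2h$ to be a root, and the set $\Omega$ of weights of $\Vmin$ to consist of
\[ a_i=e_i+h,\qquad b_i=e_i-h,\qquad c_{ij}=-e_i-e_j\quad(i\neq j).\]
These have norm $4/3$. Two distinct weights have inner product $1/3$ or $-2/3$, and in the latter case we call them \emph{adjacent}. A \emph{triad} is a set of three weights with sum zero, or equivalently of three pairwise adjacent weights. Two adjacent weights lie in a unique triad. A weight outside a triad is adjacent to exactly one of its members, since the three inner products add to zero.

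Let $\Sigma$ be the set of vectors $\pm\mu\pm\nu$ for distinct $\mu,\nu\in\Omega$; it contains $\pm\Omega$. Its members in $Q$ have norm $2$ or $4$, and the rest have norm $4/3$ or $10/3$. For each $v\in\Sigma$ of norm $4$, fix an expression $v=\pm(\mu-\nu)$. Then $\mu$ and $\nu$ lie in a triad $\{\lambda,\mu,\nu\}$, the \emph{triad of $v$}. We call $\mu,\nu$ the \emph{ends} of $v$ and $\lambda$ its \emph{apex}. Note that
\[ \{v,-v\}=\{\lambda+2\mu,\ \lambda+2\nu\},\]
so $v$ is congruent to its apex modulo $2\Lambda$.

\begin{lem}\label{lem:pair}
Let $v,v'\in\Sigma$ have norm $4$.
\begin{enumerate}
\item If they have a common end then $|(v,v')|\geq2$.
\item If their apexes are distinct, then $(v,v')$ is even if and only if the apexes are adjacent.
\item If they are orthogonal, then the apex of one lies in the triad of the other.
\end{enumerate}
\end{lem}
\begin{proof}
In (i), one of $v\pm v'$ is a difference of weights, so has norm at most $4$. Part (ii) follows from the congruence above, as $3(\Lambda,\Lambda)\subseteq\Z$. For (iii), by (i) it suffices to show that the triads meet. If they do not, adjacency is a bijection between them. Then $(\,\cdot\,,v')$ takes the three distinct values $0,1,-1$ on the triad of $v$, and so $(v,v')\neq0$.
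\end{proof}

Call a set of vectors of norm $4$ in $\Sigma$ \emph{tame} if it is independent modulo $2\Lambda$ and its mutual inner products lie in $\{0,\pm1\}$. The apexes of a tame set are distinct and include no triad. By Lemma \ref{lem:pair}, no two members share an end, and two members are orthogonal exactly when their apexes are adjacent. In particular no three are pairwise orthogonal. The next lemma is the reason why Hadamard's bound is far from attained.

\begin{lem}\label{lem:two}
Let $S$ be tame and let $v\in\Sigma$ have norm $4$. Of the members of $S$ orthogonal to $v$, at most one has the apex of $v$ as an end, and at most one has its apex in the triad of $v$. Hence $v$ is orthogonal to at most two members of $S$.
\end{lem}
\begin{proof}
The first claim holds because members of $S$ share no end. If two members of $S$ have their apexes in the triad of $v$ then they are orthogonal, so the triad of one of them contains both apexes and is the triad of $v$. That member shares an end with $v$, so is not orthogonal to it. The last claim now follows from Lemma \ref{lem:pair}(iii).
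\end{proof}

\begin{lem}\label{lem:key}
Let $L\leq\Lambda$ contain six independent vectors from $\Sigma$, and let $N=|\Lambda:L|$. Then neither of the following can hold:
\begin{itemize}
\item[(a)] $\Lambda/L$ is cyclic, $N$ is odd and $N\geq77$;
\item[(b)] $L\leq Q$, $Q/L$ is cyclic and $N\geq84$.
\end{itemize}
\end{lem}
\begin{proof}
Assume (a) or (b). The six vectors span a sublattice of index at most $\sqrt{3\cdot4^6}<111<2N$, so they are a basis of $L$. Their determinant is $D=N^2/3$. If $L\leq Q$ then $3$ divides $N$, so
\begin{equation}\label{eq:low}
D>1976\text{ always},\qquad D\geq2187\text{ if }L\leq Q,\qquad D\geq2352\text{ if $N$ is even}.
\end{equation}
If $N$ is odd, let $S$ be the set of all basis vectors of norm $4$; it is independent modulo $2\Lambda$. If $N$ is even then (b) holds and $\Lambda/(L+2\Lambda)$ has order $2$, and we let $S$ consist of five basis vectors that are independent modulo $2\Lambda$.

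\step{Step 1: every basis vector has norm $4$ or $10/3$, and $S$ is tame.}
If some basis vector has norm at most $2$, then $D\leq2\cdot4^5=2048$, and moreover $D\leq2\cdot\frac{10}3\cdot4^4<1707$ if $L\not\leq Q$. This contradicts \eqref{eq:low}. The same bounds exclude an inner product $\pm3$ between basis vectors of norm $4$, since one of them could be replaced by a vector of norm $2$.

Suppose that $v_1,v_2\in S$ have inner product $\pm2$. The inner products $r_1,r_2$ of any other member of $S$ with them are not both even, or the three apexes would form a triad. Its projection onto their plane therefore has norm $(r_1^2\mp r_1r_2+r_2^2)/3\geq1/3$. For odd $N$ this gives
\[ D\leq12\left(\tfrac{11}3\right)^4<2170\ \text{ if }L\leq Q,\qquad
D\leq12\left(\tfrac{11}3\right)^3\tfrac{10}3<1972\ \text{ otherwise},\]
against \eqref{eq:low}. For even $N$, let $v$ be the basis vector outside $S$, with apex $\lambda$. It must be orthogonal to all of $S$, since otherwise $D\leq12(11/3)^3(15/4)<2219$. At most two members of $S$ have their apex in the triad of $v$, so by Lemma \ref{lem:pair}(iii) three have the form $\pm(\lambda-\nu_i)$. Only one triad contains $\lambda$ and $\nu_1$, so $\nu_1$ is not adjacent to both $\nu_2$ and $\nu_3$. This produces an inner product $\pm3$, which has been excluded.

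\step{Step 2: $S$ does not contain two disjoint orthogonal pairs.}
Suppose that $v_1\perp v_2$ and $v_3\perp v_4$ are such pairs, and let $\lambda_i$ be the apex of $v_i$. If no other two of these vectors are orthogonal, then $\lambda_1+\lambda_2$ and $\lambda_3+\lambda_4$ have norm $4/3$ and inner product $4/3$. They are then equal, contrary to independence. So we may assume $v_2\perp v_3$, whence $(v_1,v_3)$ and $(v_2,v_4)$ are $\pm1$.

For orthogonal $v,v'\in S$, write $v\to v'$ if the apex of $v'$ is an end of $v$. Every orthogonal pair carries an arrow, and by Lemma \ref{lem:two} at most one arrow enters, and at most one leaves, each vector. Reversing the numbering if necessary, we have $v_1\to v_2\to v_3\to v_4$. After changes of sign,
\[ v_i=\lambda_i+2\lambda_{i+1}\qquad(i=1,2,3).\]

Suppose first that $v_4\perp v_1$. Then $v_4\to v_1$, and we may take $v_4=\lambda_4+2\lambda_1$. The $v_i$ span a subgroup of index $2^4-1$ in the span of the $\lambda_i$, so $15$ divides $N$. As $D(v_1,\dots,v_4)=15^2$ we have $D\leq3600$, which forces $N=90$ and $D=2700$. By Lemma \ref{lem:two}, the fifth member of $S$ is orthogonal to none of the $v_i$, and the last basis vector is non-orthogonal to at least three members of $S$. Lemma \ref{lem:proj} gives $D\leq225\cdot\frac{16}5\cdot\frac72=2520$, a contradiction.

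Thus $\lambda_1$ is not adjacent to $\lambda_4$. It is therefore adjacent to an end $\lambda_5$ of $v_4$, and we take $v_4=\lambda_4+2\lambda_5$. Since $\lambda_5$ is not an end of $v_1$, $v_2$ or $v_3$, it is neither equal nor adjacent to $\lambda_2$ or $\lambda_3$. So $\lambda_1,\dots,\lambda_5$ form a pentagon under adjacency. Their Gram matrix is circulant, with eigenvalues $2/3$ and, twice each, $(3\pm\sqrt5)/2$, so its determinant is $2/3$.

Let $\beta$ be a primitive vector of $Q$ orthogonal to the pentagon, and let $\gamma\in\Lambda$ satisfy $(\gamma,\beta)=1$. If $\lambda_1,\dots,\lambda_5,\gamma$ span a subgroup of index $m$ in $\Lambda$, then $m^2/3=(2/3)/(\beta,\beta)$. Hence $m=1$ and $\beta$ is a root. Using $W$ we may assume $\beta=2h$, and take $\gamma=a_1$. The weights orthogonal to $h$ are the $c_{ij}$, and two of them are adjacent when their index pairs are disjoint. So the index pairs of $\lambda_1,\lambda_3,\lambda_5,\lambda_2,\lambda_4$ are the consecutive edges of a $5$-cycle, and after permuting indices
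\[ (\lambda_1,\dots,\lambda_5)=(c_{12},c_{34},c_{15},c_{23},c_{45}).\]
Define a linear map $\varphi$ to the plane by $\varphi(h)=(0,1)$ and $\varphi(e_i)=(t_i,0)$, where
\[ (t_1,\dots,t_6)=\tfrac12(-13,-19,23,-7,5,11).\]
It sends $\lambda_1,\dots,\lambda_5$ to $16,-8,4,-2,1$ times $(1,0)$, so it kills $v_1,\dots,v_4$. As $v_1,\dots,v_4,\lambda_5,a_1$ is a basis of $\Lambda$, the map $\varphi$ identifies $\Lambda/\langle v_1,\dots,v_4\rangle$ with the lattice spanned by $(1,0)$ and $(\frac12,1)$. Hence $N=|yz'-y'z|$, where $(y,z)$ and $(y',z')$ are the images of the other two basis vectors of $L$. We may assume $0\leq z\leq z'\leq2$.

For $i\neq j$ we have $|t_i+t_j|\leq17$, and $|t_i-t_j|$ is $21$ or at most $18$. So the image $(y,z)$ of a member of $\Sigma$ satisfies
\begin{itemize}
\item $|y|\leq34$, if $z=0$;
\item $2y$ is odd and $|2y|\leq57$, if $z=1$;
\item $y$ is an integer with $|y|\leq18$ or $|y|=21$, if $z=2$.
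\end{itemize}
If $z=0$ then $N\leq68$, and if $z=z'=1$ then $N\leq57$. If $z=1$ and $z'=2$, then either $N\leq57+18=75$, or $N$ is even and at most $78$. If $z=z'=2$, then $N$ is even and at most $78$ unless the images are $(\pm21,2)$, in which case both lie in $2\varphi(\Lambda)$ and $\Lambda/(L+2\Lambda)$ has order $4$. None of these is compatible with (a) or (b).

\step{Step 3: any three, four or five members of $S$ have determinant at most $60$, $201$ or $670$ respectively.}
No three members of $S$ are pairwise orthogonal, so by Step 2 one vector lies in all the orthogonal pairs. By Lemma \ref{lem:two} there are at most two such pairs. Order the given vectors so that their $d\leq2$ orthogonal pairs occur among the first three. Direct calculation and Lemma \ref{lem:proj} give the following.
\[\begin{array}{cccc}
\hline d&D(\text{first three})&\text{factor for the fourth}&\text{factor for the fifth}\\\hline
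0&50\text{ or }54&\leq7/2&\leq24/7\\
1&56&\leq55/16&\leq44/13\\
2&60&\leq47/14&\leq10/3\\\hline
\end{array}\]
The claim follows, since the determinants are integers. Note that $54$ occurs when the product of the three inner products is $1$, and $50$ when it is $-1$.

\step{Step 4: the case $L\leq Q$.}
Take five members of $S$. The sixth basis vector is non-orthogonal to at least three of them, so $D\leq670\cdot\frac72<84^2/3$. Hence $N=81$, (a) holds, and $S$ is the whole basis.

By Step 3, some five members of $S$ are pairwise non-orthogonal. No three of these have determinant $50$, since $50(7/2)^3<2187$. We can therefore change signs so that all their mutual inner products are $1$. Modulo $3$, the Gram matrix of $L$ now has a $5\times5$ block of rank $1$, so has rank at most $3$. On the other hand $\Lambda/L$ is cyclic, so $L+3\Lambda=Q$. As $(3\Lambda,Q)\subseteq3\Z$, the forms on $L$ and $Q$ have the same rank modulo $3$. This rank is $5$, because $Q$ has determinant $3$, a contradiction.

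\step{Step 5: the case $L\not\leq Q$.}
Now (a) holds, $s=|S|\leq5$, and the other $6-s$ basis vectors have norm $10/3$. Their inner products with $S$ are integers. By Step 3, $D\leq D(S)(10/3)^{6-s}\leq6700/3$. So $N$ is $77$, $79$ or $81$, and in particular is prime to $10$. Divisibility and congruences below are in $\Z[1/3]$.

Suppose that $s\leq3$, and join two basis vectors if they are not orthogonal. Then $D$ is the product of the determinants of the connected components. A component inside $S$ would have determinant $4$, $15$, $50$, $54$ or $56$, none of which is prime to $10$. So we can list the basis with $S$ last, and with each member of $S$ joined to an earlier vector. This gives $D\leq(10/3)^3(15/4)^3<1954$, against \eqref{eq:low}.

Thus $s$ is $4$ or $5$. Some basis vector $w\notin S$ is orthogonal to four members $v_1,\dots,v_4$ of $S$, for otherwise Lemma \ref{lem:proj} gives, respectively,
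\[ D\leq201\left(\tfrac{10}3-\tfrac14\right)^2<1911\qquad\text{or}\qquad D\leq670\left(\tfrac{10}3-\tfrac25\right)<1966.\]
Let $u$ be the remaining basis vector and put $E=D(v_1,\dots,v_4)$. Expanding along the row of $w$,
\[ N^2=3D=10\,D(v_1,\dots,v_4,u)-3(w,u)^2E.\]
As $N$ is prime to $10$ and $-3$ is not a square modulo $5$, we see that $E$ is odd and $E\equiv\pm2\pmod5$.

Let $d$ be the number of orthogonal pairs among the $v_i$. If $d=1$, two rows of their Gram matrix agree modulo $2$, so $E$ is even. If $d=2$, then $E$ is $4\cdot50-15=185$ or $4\cdot54-15=201$. If $d=0$, choose signs so that $(v_1,v_i)=1$ for $i>1$; then $E$ is $189$, $165$, $165$ or $125$ according as none, one, two or three of the other inner products are $-1$. None of these values is $\pm2$ modulo $5$, and this final contradiction proves the lemma.
\end{proof}

Now let $x$ be rigid on $\Vmin$. Its coincidences lie in $\Sigma\cap Q$. If $n$ is odd, then Lemma \ref{lem:key} with $L=K$ gives $n\leq75$. If $\langle x\rangle\cap Z(G)=1$, then $Q/(K\cap Q)$ is cyclic of order $n$, since $Z(G)$ is the common kernel of the roots. The lemma with $L=K\cap Q$ and $N=3n$ then gives $n\leq27$.

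Finally let $x$ be real. Write $x=y(\zeta)$, with $\zeta$ a primitive $n$th root of unity and $y$ in the coroot lattice $Y$. The closed fundamental alcove meets each orbit of $Y\rtimes W$ exactly once \cite[VI, \S2]{Bou}, so after conjugating $x$ we may choose $y$ with $y/n$ in the alcove. Elements of $T$ that are conjugate in $G$ are conjugate under $W$, so $-y/n$ lies in the orbit of $y/n$. If $w_0$ is the longest element of $W$, then $-w_0$ preserves the alcove, and hence fixes $y$. But $-w_0$ is the symmetry of the Dynkin diagram, so $x$ lies in the maximal torus of the subgroup $F_4$ fixed by the graph automorphism. The weights in $\Omega$ restrict to short roots of $F_4$ and zero, and restricting the coincidences shows that $x$ is still rigid as an element of $F_4$. Proposition \ref{prop:f4} gives $n\leq18$. We have obtained Theorem \ref{thm:main}(iii)--(v), in the following form.

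\begin{prop}
Let $x\in E_6$ be rigid on $\Vmin$, of order $n$. Then $n\leq18$ if $x$ is real, $n\leq27$ if $\langle x\rangle\cap Z(G)=1$, and $n\leq75$ if $n$ is odd.
\end{prop}

\subsection{$E_7$}

Here $Q$ is even of determinant $2$, and has index $2$ in $\Lambda$. The weights of $\Vmin$ have norm $3/2$, and a non-zero difference of two of them has norm $2$ or $4$, or is twice a weight. Suppose that $x$ is rigid, of odd order $n\geq77$. As $n$ is odd, $2\lambda\in K$ implies $\lambda\in K$.

Assume first that $K$ contains a weight of $\Vmin$. Conjugating by $W$, we may take it to be the highest weight, whose kernel is the maximal torus of a simply connected subgroup $E_6$. Thus $x$ lies in this torus, on which the weights of $\Vmin$ restrict to $\Omega\cup-\Omega\cup\{0\}$. The restrictions of the coincidences span a lattice of rank $6$, and each is zero, a member of $\Sigma$, or twice a member of $\Sigma$. So six independent members of $\Sigma$ take the value $1$ on $x$, which contradicts Lemma \ref{lem:key}(a).

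Hence all coincidences have norm $2$ or $4$. Seven independent ones span a subgroup of $Q$ whose index is a multiple of $|Q:K\cap Q|=n$ and is at most $\sqrt{4^7/2}<91$. The index is therefore $n$, and their determinant satisfies
\[ D=2n^2\geq11858,\qquad D\equiv2\pmod4.\]
All seven have norm $4$, since $2\cdot4^6<11858$.

Join two of them if they are not orthogonal, so that $D$ is the product of the determinants of the components. A component of size $1$ has determinant $4$, which does not divide $D$. A component of size $2$ has determinant $7$, $12$ or $15$. The first gives $D\leq7\cdot4^5<11858$, the second does not divide $D$, and the third makes $n$ an odd multiple of $15$ between $77$ and $90$, which is impossible. So the graph is connected, or has components of sizes $3$ and $4$.

A component of size $r$ can be listed with each vector after the first joined to an earlier one, so its determinant is at most $4(15/4)^{r-1}$. In the connected case $D<11124$. In the other case the two determinants are at most $56$ and $210$, and the first is not $56$ as $4\nmid D$, so $D\leq55\cdot210=11550$. Both bounds are below $11858$. This proves our last proposition, and completes the proof of Theorem \ref{thm:main}.

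\begin{prop}
An element of $E_7$ of odd order that is rigid on $\Vmin$ has order at most $75$.
\end{prop}

\begin{thebibliography}{9}
\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.
\bibitem{Cr} D.~A.~Craven, \emph{Subspace stabilizers and maximal subgroups of exceptional groups of Lie type}, preprint, 2016, arXiv:1606.02326.
\bibitem{CrMem} D.~A.~Craven, \emph{Maximal $\mathrm{PSL}_2$ subgroups of exceptional groups of Lie type}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{276} (2022), arXiv:1610.07469.
\bibitem{Law} R.~Lawther, \emph{Sublattices generated by root differences}, J.~Algebra \textbf{412} (2014), 255--263.
\bibitem{LS} M.~W.~Liebeck and G.~M.~Seitz, \emph{On the subgroup structure of exceptional groups of Lie type}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{350} (1998), 3409--3482.
\end{thebibliography}

\end{document}
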